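\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^2}
\def\Oref{\Omega_{\mathrm{ref}}}
\def\Laph{\Delta_{\mathrm{h}}}
\def\ds{\,d\sigma}
\def\Dc{\mathcal{D}}
\def\Pc{\mathcal{P}}

\title{\Large\bf Toroidal inertial waves on a differentially rotating sphere:\\
A short proof of well-posedness and\\ of the tangential cone condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Fournier, Gizon and Hohage proved that a fourth-order model of solar inertial waves is well posed above an explicit frequency, and that the map from viscosity and rotation to $L^2$-data satisfies the tangential cone condition. We derive both results from one identity, in which the two rotation terms of the equation are integrated by parts together and their leading derivatives cancel. No regularity theory for the wave operator is needed, and full and partial measurements are covered by the same argument. The hypotheses also become weaker: the rotation profile may lie in $L^2$ instead of $H^1$ for well-posedness, and in $H^1$ instead of $H^2$ for the cone condition.
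\end{abstract}

\paragraph{Keywords.} Inverse problems, inertial waves, Orr--Sommerfeld equation on the sphere, Fredholm alternative, tangential cone condition.

\section{Introduction}

\emph{Solar inertial modes} are slow oscillations that carry information on the rotation and the turbulent viscosity of the Sun \cite{G21}. In the purely toroidal model of \cite{FGH22}, whose inviscid version goes back to Watson \cite{W81}, they are described by a stream function on a sphere of radius $r$. At a frequency $\omega\in\R$, the stream function solves $\mathbf B\Psi=f$, where
\begin{equation}\label{B}
\begin{gathered}
\mathbf B=\gamma\Laph^2+i\omega\Laph-(\Omega-\Oref)\Laph\partial_\phi+\alpha_\Omega\partial_\phi,\\
\alpha_\Omega=\frac1{r^2\sin\theta}\frac d{d\theta}\Big(\frac1{\sin\theta}\frac d{d\theta}(\Omega\sin^2\theta)\Big).
\end{gathered}
\end{equation}
Here $\Laph$ is the Laplace--Beltrami operator, $\gamma>0$ the viscosity, $\Omega(\theta)$ the real rotation profile, and $\Oref\in\R$ the rotation rate of the frame.

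This equation was analyzed by Nguyen, Fournier, Gizon and Hohage \cite{NFGH}. For $\Omega\in H^1$, their Theorem~3 states that $\mathbf B$ is Fredholm of index $0$ on the mean-free $H^2$-functions and invertible above an explicit frequency. For $\Omega\in H^2$, their Theorems~15 and~17 establish the \emph{tangential cone condition} (TCC) for the recovery of $(\gamma,\Omega)$ from full and from partial $L^2$-data. This condition underlies the convergence theory of Landweber-type methods \cite{HNS95}.

The proofs in \cite{NFGH}, the only ones known to us, estimate the two rotation terms in \eqref{B} separately. Well-posedness is obtained through fractional Sobolev embeddings, interpolation and a G\aa rding inequality. The TCC then rests on an $H^4$-regularity theory for the separated operator and its adjoint, which uses the algebra property of $H^2$ and is transposed to $H^{-4}$.

\paragraph{Contributions.} We prove all three theorems by keeping the rotation terms together. Their sum can be written with no derivative on $\Omega$, or with no derivative on the state and only one on $\Omega$ (Lemma~\ref{lem:identity}). The first form gives well-posedness. The second shows that the adjoint wave operator, composed with the inverse bi-Laplacian, is a compact perturbation of a multiple of the identity on $L^2$. The Fredholm alternative then takes the place of the regularity theory. No result of \cite{NFGH} is used.

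Several ingredients are borrowed. Moving derivatives onto the test function is customary for the convection term of the Navier--Stokes equations. Energy bounds for Orr--Sommerfeld operators are classical \cite{J68}. Factoring out the principal part to apply the Fredholm alternative is the approach of the abstract framework \cite{HWN22}, and $L^2$-states are paired with smoother test functions to verify the TCC in \cite[\S3.2]{KNS21}. The equation for the linearization error is the one used in \cite{NFGH}, and we estimate its solution by Aubin--Nitsche duality. What we add is the use of the cancellation, which makes these tools apply directly.

\paragraph{Structure.} Section~\ref{sec:model} fixes the setting. Section~\ref{sec:forward} contains the identity and the forward theory, Section~\ref{sec:tcc} proves the TCC, and Section~\ref{sec:end} concludes. Appendix~\ref{app} checks that the hypotheses of \cite{NFGH}, with their stated constants, imply ours.

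\section{Model and observations}\label{sec:model}

\subsection{Weak formulation}

\paragraph{Function spaces.} We regard all functions as defined on the unit sphere $\Sph$, with Laplacian $\Delta=r^2\Laph$ and surface measure $\sigma$ normalized to total mass one. The inner product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ are those of $L^2(\sigma)$. We put
\[
\|u\|_1:=\|\nabla u\|,\qquad \|u\|_2:=\|\Delta u\|.
\]
Let $V$ be the Hilbert space of mean-free $H^2$-functions with norm $\|\cdot\|_2$. On $V$ we have $\|u\|\le\|u\|_1\le\|u\|_2$. Let $\Pc_m$ be the linear span of the spherical harmonics $Y_{lm}$ with $l\ge\max(1,|m|)$, and let $V_m$ be its closure in $V$. Since $-\Delta Y_{lm}=l(l+1)Y_{lm}$,
\begin{equation}\label{poincare}
|m|\,\|u\|\le\|u\|_1,\qquad |m|(|m|+1)\|u\|_1^2\le\|u\|_2^2\qquad(u\in V_m).
\end{equation}
We write $X$ for the real, $\phi$-independent functions in $H^1(\Sph)$.

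Apart from basic Hilbert space and Fredholm theory, we need two textbook facts. The embeddings $H^2\hookrightarrow H^1$ and $H^4\hookrightarrow C^2$ are compact on $\Sph$ and on bounded intervals \cite[Ch.~4]{T11}. For smooth $v$ on $\Sph$, the integrated Bochner formula \cite[Ch.~9]{P16} for the Hessian reads
\begin{equation}\label{bochner}
\|\nabla^2v\|^2=\|\Delta v\|^2-\|\nabla v\|^2.
\end{equation}

\paragraph{Separation.} As in \cite{W81}, we use the variable $\mu=\cos\theta$. We set $w:=1-\mu^2$, and a prime denotes $d/d\mu$. A function $u(\mu)e^{im\phi}$ is identified with its profile $u(\mu)$. Then $d\sigma=\frac12d\mu$ and
\[
\Delta u=(wu')'-\frac{m^2}wu,\qquad |\nabla u|^2=w|u'|^2+\frac{m^2}w|u|^2,\qquad r^2\alpha_\Omega=(w\Omega)''.
\]
Each element of $\Pc_m$ is $w^{|m|/2}$ times a polynomial.

Let $p=(\gamma,\Omega)$ and $\nu:=\gamma/r^2$. For polynomial $\Omega$, the form $A_p[u,v]:=r^2\langle\mathbf Bu,v\rangle$ is
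\begin{equation}\label{A}
A_p[u,v]=\nu\langle\Delta u,\Delta v\rangle+i\omega\langle u,\Delta v\rangle+P[u,v].
\end{equation}
The rotation part $P$ does not couple different wavenumbers, and on $\Pc_m$ it is given by
\begin{equation}\label{P}
P[u,v]=im\Oref\langle u,\Delta v\rangle+iN[u,v],\qquad
N[u,v]:=m\big\langle(w\Omega)''u-\Omega\Delta u,\,v\big\rangle.
\end{equation}
For rougher $\Omega$ the form is defined by continuity (Proposition~\ref{prop:bound}). As polynomials are dense in $X$, this agrees with the definition in \cite{NFGH} for $\Omega\in X$.

For a closed subspace $W\subset V$ with antidual $W^*$, let $B_W(p):W\to W^*$ be the operator induced by $A_p$. Up to a positive factor, $B_V(p)$ is $\mathbf B$, and $B_{V_m}(p)$ is the separated operator.

\subsection{Full and partial measurements}\label{sec:obs}

Fix $m\ne0$ and $0\le\epsilon<\pi/2$. The wave is observed on the band $\Sigma:=\{\epsilon\le\theta\le\pi-\epsilon\}$. The data space $Y$ consists of the functions of wavenumber $m$ in $L^2(\Sigma)$, extended by zero. The space
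\begin{equation}\label{W}
W:=\{u\in V_m:\ u=0\text{ outside }\Sigma\}
\end{equation}
is closed in $V$ and dense in $Y$. Given $f\in W^*$ and $u_*\in V_m$, we define the state $S(p)$ and the forward operator $F$ by
\begin{equation}\label{state}
S(p)\in u_*+W,\qquad A_p[S(p),v]=f(v)\quad(v\in W),\qquad F(p):=S(p)|_\Sigma\in Y.
\end{equation}
For $\epsilon=0$ we have $W=V_m$, and $F$ is the full measurement operator of \cite[\S5.1]{NFGH}. For $\epsilon>0$ we have $W=H_0^2(J)$ with $J=(-\cos\epsilon,\cos\epsilon)$, so \eqref{state} is the wave equation on $\Sigma$ with the Cauchy data of $u_*$. Taking for $u_*$ the exact state gives the partial measurement operator of \cite[\S5.2]{NFGH}.

\section{Inertial waves on the sphere}\label{sec:forward}

\subsection{Cancellation and boundedness}

For $v\in V_m$ we set
\[
a_v:=wv''+\frac{m^2}wv,\qquad b_v:=2m\Big(v'+\frac\mu wv\Big).
\]
These functions describe the trace-free part of the Hessian $H=\nabla^2v$. Indeed, in the orthonormal frame $(\mathbf e_\theta,\mathbf e_\phi)$,
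\[
H_{\theta\theta}=wv''-\mu v',\qquad H_{\phi\phi}=-\frac{m^2}wv-\mu v',\qquad H_{\theta\phi}=-im\Big(v'+\frac\mu wv\Big).
\]
Thus $a_v=H_{\theta\theta}-H_{\phi\phi}$ and $b_v=2iH_{\theta\phi}$, whence $|a_v|^2+|b_v|^2=2|H|^2-|\Delta v|^2$. By \eqref{bochner},
\begin{equation}\label{ab}
\|a_v\|^2+\|b_v\|^2\le\|v\|_2^2.
\end{equation}

\begin{lemma}[Cancellation]\label{lem:identity}
Let $m\neq0$, let $u,v\in\Pc_m$, and let $\Omega$ be a real polynomial. Then
\begin{align}
N[u,v]&=\int\Omega\,\big(mu\,\overline{a_v}+wu'\,\overline{b_v}\big)\ds\label{N1}\\
&=-\big\langle u,\ w\Omega'b_v+m\Omega(\Delta+2)v\big\rangle.\label{N2}
\end{align}
\end{lemma}

\begin{proof}
The polynomials $w\Omega$ and $u\bar v$ vanish at $\pm1$. Two integrations by parts therefore give $N[u,v]=m\int\Omega\,\big(w(u\bar v)''-\bar v\Delta u\big)\ds$. The terms containing $u''$ cancel:
\[
w(u\bar v)''-\bar v\Delta u=u\Big(w\bar v''+\frac{m^2}w\bar v\Big)+2u'(w\bar v'+\mu\bar v).
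\]
This is \eqref{N1}. For \eqref{N2}, integrate the term with $u'$ by parts, noting that $uw\overline{b_v}$ vanishes at $\pm1$ and that
\[
(wb_v)'=2m(wv''-\mu v'+v)=m(a_v+\Delta v+2v).\qedhere
\]
\end{proof}

\begin{proposition}[Boundedness]\label{prop:bound}
The form $P$ extends by continuity to all $u,v\in V$ and all real $\Omega\in L^2(-1,1)$, and
\begin{equation}\label{Pbound}
|P[u,v]|\le\kappa\,\|u\|_1^{1/2}\|u\|_2^{1/2}\|v\|_2,\qquad \kappa:=2\|\Omega\|+|\Oref|.
\end{equation}
Formula \eqref{N2} remains valid for $\Omega\in X$ and $u,v\in V_m$, $m\ne0$.
\end{proposition}

\begin{proof}
Let $m,u,v,\Omega$ be as in Lemma~\ref{lem:identity}. The polynomial $E:=|mu|^2+|wu'|^2=w|\nabla u|^2$ vanishes at $\pm1$ and satisfies
\[
|E'|=\big|2\Re(wu'\,\overline{\Delta u})+4m^2\Re(u'\bar u)\big|\le2|\nabla u||\Delta u|+2|m||\nabla u|^2.
\]
Integrating from both endpoints and using \eqref{poincare}, we get
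\begin{equation}\label{E}
\max E\le\frac12\int_{-1}^1|E'|\,d\mu\le2\|u\|_1\|u\|_2+2|m|\|u\|_1^2\le4\|u\|_1\|u\|_2.
\end{equation}
The Cauchy--Schwarz inequality in \eqref{N1}, together with \eqref{ab}, gives
\[
|N[u,v]|\le\|\Omega\|\,(\max E)^{1/2}\,\|v\|_2.
\]
Since $|m|\|u\|\le\|u\|_1^{1/2}\|u\|_2^{1/2}$, this proves \eqref{Pbound} on $\Pc_m$. On $\Pc_0$ we have $P=0$. We now sum over $m$ by H\"older's inequality with exponents $4,4,2$, and extend by density, using that $N$ is linear in $\Omega$.

By \eqref{E} we have $\max|u|\le2\|u\|_2$. Hence, by \eqref{ab}, the right-hand side of \eqref{N2} is continuous in $(\Omega,u,v)\in X\times V_m\times V_m$, and the last claim follows.
\end{proof}

\subsection{Fredholm property and invertibility}

The AM--GM inequality for the four numbers $x^2/3,\,x^2/3,\,x^2/3,\,y^2$ gives
\begin{equation}\label{amgm}
3x^3y\le\frac{16}{\sqrt{27}}\,x^3y\le(x^2+y^2)^2\qquad(x,y\ge0).
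\end{equation}

\begin{theorem}[Well-posedness]\label{thm:wellposed}
Let $\gamma>0$, let $\Omega\in L^2(-1,1)$ be real, and let $W$ be any closed subspace of $V$.
\begin{enumerate}
\item The operator $B_W(p):W\to W^*$ is Fredholm of index $0$.
\item It has a bounded inverse if
\begin{equation}\label{large}
3\nu^3|\omega|>\kappa^4.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1:} The first term in \eqref{A} is $\nu$ times the inner product of $W$, so it induces an isomorphism. By \eqref{Pbound}, the other terms induce an operator $Q$ with
\[
\|Qu\|_{W^*}\le(|\omega|+\kappa)\|u\|_1^{1/2}\|u\|_2^{1/2}.
\]
Every bounded sequence in $W$ has a subsequence that is Cauchy for $\|\cdot\|_1$. Hence $Q$ is compact.

\emph{Part 2:} By Part 1 it suffices to prove injectivity. If $B_W(p)u=0$, then $\nu\|u\|_2^2-i\omega\|u\|_1^2=-P[u,u]$. Taking the fourth power of the modulus and applying \eqref{amgm} and \eqref{Pbound}, we find
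\[
3\nu^3|\omega|\,\|u\|_2^6\|u\|_1^2\le|P[u,u]|^4\le\kappa^4\|u\|_2^6\|u\|_1^2.
\]
Under \eqref{large} this forces $u=0$.
\end{proof}

With $W=V$ this contains \cite[Theorem~3]{NFGH}, because the frequency condition stated there implies \eqref{large} (Lemma~\ref{lem:compare}).

The TCC is also asserted in \cite{NFGH} under a second hypothesis, a smallness condition on the shear. To include it, we start from the real part of the form, as in \cite[Proposition~7]{NFGH}. The resulting condition does not depend on $m$.

\begin{proposition}[Small shear]\label{prop:small}
If $\gamma>0$, $\Omega\in X$ and
\begin{equation}\label{small}
\|\nabla\Omega\|<\sqrt6\,\nu,
\end{equation}
then $B_W(p)$ has a bounded inverse for every $\omega\in\R$ and every closed subspace $W\subset V$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a polynomial and $u\in\Pc_m$, $m\ne0$. One integration by parts in \eqref{P} gives $\Re P[u,u]=-m\,\Im\int w\Omega'u'\bar u\ds$. Put $x:=\|\sqrt w\,u'\|$ and $y:=\|mu/\sqrt w\|$, so that $x^2+y^2=\|u\|_1^2$. Since $u(\pm1)=0$,
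\[
\max|mu|^2\le m^2\int_{-1}^1|uu'|\,d\mu\le2|m|xy.
\]
With \eqref{amgm} and \eqref{poincare} it follows that
\[
|\Re P[u,u]|^2\le2|m|x^3y\,\|\nabla\Omega\|^2\le\tfrac23|m|\,\|u\|_1^4\|\nabla\Omega\|^2\le\tfrac16\|u\|_2^4\|\nabla\Omega\|^2.
\]
We take square roots, sum over $m$ and use density. This yields
\[
\Re A_p[u,u]\ge\big(\nu-\|\nabla\Omega\|/\sqrt6\big)\|u\|_2^2\qquad(u\in V,\ \Omega\in X).
\]
So $B_W(p)$ is injective, and Part 1 of Theorem~\ref{thm:wellposed} applies.
\end{proof}

\section{Tangential cone condition}\label{sec:tcc}

From now on, $m\neq0$, and $\Sigma$, $W$, $Y$, $F$ are as in Section~\ref{sec:obs}, with either $\epsilon=0$ or $\epsilon>0$.

\subsection{Sensitivity}

We work on the set
\[
\Dc:=\{p\in(0,\infty)\times X:\ B_W(p)\text{ has a bounded inverse}\}.
\]
It contains all $p\in(0,\infty)\times X$ that satisfy \eqref{large} or \eqref{small}. By Proposition~\ref{prop:bound}, the map $p\mapsto A_p$ is affine and continuous. Since operator inversion is smooth on the open set of isomorphisms, $\Dc$ is open and
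\[
S(p)=u_*+B_W(p)^{-1}\big(f-A_p[u_*,\cdot\,]\big)
\]
is Fr\'echet differentiable on $\Dc$.

For $p,\tilde p\in\Dc$, consider the increment and the linearization error
\[
d:=S(\tilde p)-S(p)\in W,\qquad e:=d-S'[p](\tilde p-p)\in W.
\]
By subtracting and by differentiating \eqref{state}, respectively, we obtain for $v\in W$
\[
A_p[d,v]=(A_p-A_{\tilde p})[S(\tilde p),v],\qquad
A_p\big[S'[p](\tilde p-p),v\big]=(A_p-A_{\tilde p})[S(p),v].
\]
The difference of these equations is
\begin{equation}\label{error}
A_p[e,v]=(A_p-A_{\tilde p})[d,v]\qquad(v\in W).
\end{equation}

\subsection{Verification for full and partial data}

We test \eqref{error} with functions that turn it into an equation in $Y$. For $z\in Y$, the Riesz theorem defines $Gz\in W$ by
\[
\langle\Delta u,\Delta Gz\rangle=\langle u,z\rangle\qquad(u\in W).
\]
This inverse bi-Laplacian does not depend on $p$. It is injective because $W$ is dense in $Y$.

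The operator $G$ also maps $Y$ boundedly into $H^4(\Sigma)$. For $\epsilon=0$, it divides $Y_{lm}$ by $l^2(l+1)^2$. For $\epsilon>0$, the weight $w$ is smooth and positive on $\overline J$. With $v=Gz$ and $g=\Delta v$, the equation $(wg')'=z+m^2g/w$ gives $g\in H^2(J)$, and then $(wv')'=g+m^2v/w$ gives $v\in H^4(J)$. Boundedness follows from the closed graph theorem. In both cases we conclude that
\begin{equation}\label{G}
G:Y\to C^2(\Sigma)\quad\text{is compact.}
\end{equation}

\begin{lemma}[Reduction to $L^2$]\label{lem:T}
There is a continuous affine map $p\mapsto T_p$ from $\R\times X$ to $\mathcal L(Y)$ such that
\begin{equation}\label{T}
A_p[u,Gz]=\langle u,T_pz\rangle\qquad(u\in W,\ z\in Y).
\end{equation}
For $p\in\Dc$, the operator $T_p$ has a bounded inverse.
\end{lemma}

\begin{proof}
By \eqref{A}, \eqref{P} and \eqref{N2}, the identity \eqref{T} holds with $T_p:=\nu I+K_\Omega G$, where
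\[
K_\Omega v:=i\big(w\Omega'b_v+m\Omega(\Delta+2)v-(\omega+m\Oref)\Delta v\big).
\]
Since $|b_v|\le2|\nabla^2v|$ and $|w\Omega'|\le|\nabla\Omega|$, the operator $K_\Omega$ is bounded from the functions of wavenumber $m$ in $C^2(\Sigma)$ to $Y$. For the same reason, it is a continuous affine function of $\Omega\in X$. By \eqref{G}, $K_\Omega G$ is compact.

Let $p\in\Dc$ and $T_pz=0$. Then $A_p[u,Gz]=0$ for all $u\in W$. As $B_W(p)$ is onto, $Gz=0$, and so $z=0$. The Fredholm alternative shows that $T_p$ has a bounded inverse.
\end{proof}

\begin{theorem}[TCC -- full and partial measurement]\label{thm:tcc}
For every $p^\dagger\in\Dc$ there are $R,C_{\rm tc}>0$, independent of $f$ and $u_*$, such that the ball of radius $R$ about $p^\dagger$ in $\R\times X$ lies in $\Dc$, and all $p,\tilde p$ in this ball satisfy
\[
\|F(\tilde p)-F(p)-F'[p](\tilde p-p)\|_Y\le C_{\rm tc}\,\|\tilde p-p\|_{\R\times X}\,\|F(\tilde p)-F(p)\|_Y.
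\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:T}, there is $c>0$ with $\|T_p-T_{\tilde p}\|\le c\|\tilde p-p\|_{\R\times X}$. We choose $R$ so small that the ball lies in $\Dc$ and $\|T_p^{-1}\|\le\Lambda:=2\|T_{p^\dagger}^{-1}\|$ on it. Testing \eqref{error} with $v=GT_p^{-1}e$ and using \eqref{T} on both sides, we obtain
\[
\|e\|^2=\big\langle d,(T_p-T_{\tilde p})T_p^{-1}e\big\rangle\le c\Lambda\,\|\tilde p-p\|_{\R\times X}\,\|d\|\,\|e\|.
\]
This is the assertion with $C_{\rm tc}=c\Lambda$.
\end{proof}

Theorem~\ref{thm:tcc} contains \cite[Theorem~15]{NFGH} as the case $\epsilon=0$ and \cite[Theorem~17]{NFGH} as the case $\epsilon>0$. Indeed, by Lemma~\ref{lem:compare}, every parameter admitted there belongs to $\Dc$. Moreover, the $H^2$-norm of a profile dominates its $H^1$-norm, so the theorem stays true when the ball and the factor $\|\tilde p-p\|$ are taken in $\R\times H^2$.

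\section{Conclusions and outlook}\label{sec:end}

Taken separately, each rotation term contributes a second derivative of $\Omega$ to the adjoint wave operator. In the sum these contributions cancel. This reduces well-posedness to one energy inequality and the TCC to one choice of test function. It also shows that the TCC holds in $\R\times H^1$, the space in which the inverse problem is posed in \cite[\S4]{NFGH}.

As in \cite{NFGH}, partial measurements are assumed to include exact Cauchy data. We use this to ensure that $d$ and $e$ belong to $W$. Whether the TCC holds without these data is not decided by our argument.

\appendix
\section{Comparison of the hypotheses}\label{app}

Let $M=r\Sph$ carry its usual surface measure, of total mass $|M|=4\pi r^2$. Let $C_{s,q}$ be any constant such that $\|u\|_{L^q(M)}\le C_{s,q}\|(-\Laph)^{s/2}u\|_{L^2(M)}$ for all mean-free $u$. The two hypotheses of \cite[Theorem~3 and Proposition~7]{NFGH} are
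\begin{gather}
|\omega|>\frac4{\gamma^3}\,(C_{1,6}C_{1/2,3})^4\big(\|\Omega-\Oref\|_{H^1(M)}^2+9\|\Omega\|_{H^1(M)}^2\big)^2,\label{old1}\\
\frac{|m|}r\,C_{1,6}C_{2,3}\,\|\partial_\theta\Omega\|_{L^2(M)}<\gamma.\label{old2}
\end{gather}

\begin{lemma}\label{lem:compare}
For every $r>0$, condition \eqref{old1} implies \eqref{large}, and condition \eqref{old2} with $m\ne0$ implies \eqref{small}.
\end{lemma}

\begin{proof}
The function $u=\cos\theta$ satisfies $-\Laph u=2r^{-2}u$ and $\|u\|_{L^q(M)}^q=|M|/(q+1)$. Inserting it into the definition of the constants, and using $112<(9/4)^6$, we get
\[
C_{1,6}C_{s,3}\ge\frac3{112^{1/6}}\,|M|^{-1/2}\Big(\frac{r^2}2\Big)^{(1+s)/2}\ge\frac43\,|M|^{-1/2}\Big(\frac{r^2}2\Big)^{(1+s)/2}.
\]
We also have $\|g\|_{H^1(M)}^2\ge|M|\,\|g\|^2$ for all $g\in H^1(M)$, and
\[
\kappa^2\le\big(\|\Omega-\Oref\|+3\|\Omega\|\big)^2\le2\big(\|\Omega-\Oref\|^2+9\|\Omega\|^2\big).
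\]
Hence \eqref{old1} gives
\[
\nu^3|\omega|>\frac{128}{81}\big(\|\Omega-\Oref\|^2+9\|\Omega\|^2\big)^2\ge\frac{32}{81}\kappa^4\ge\frac13\kappa^4.
\]
Finally, $\|\partial_\theta\Omega\|_{L^2(M)}=|M|^{1/2}\|\nabla\Omega\|$, so \eqref{old2} gives $\|\nabla\Omega\|<3\nu/\sqrt2<\sqrt6\,\nu$.
\end{proof}

\end{document}
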